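\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bVar}{\mathbf{Var}}
\newcommand{\bCov}{\mathbf{Cov}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sum}{Sum}

\title{A Short Proof of the Free Energy Formula for Constrained Systems of Spherical Spin Glasses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ko proved a Parisi type formula for the free energy of several copies of a spherical spin glass whose mutual overlaps are prescribed. We give a short proof in which both bounds come from Guerra's interpolation. For the lower bound, the path is minimized anew at each time of the interpolation. The remainder is then controlled by one Gaussian integration by parts, together with a log-concavity observation of Aronow and Lopatto. The proof uses no cavity computation, Ghirlanda--Guerra identities, ultrametricity, synchronization, probability cascades or stochastic calculus.
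\end{abstract}

\maketitle

\section{Introduction}

The free energy of a single spherical spin glass was predicted by Crisanti and Sommers \cite{CS}. Their formula was established by Talagrand \cite{Tal} for even mixtures and by W.-K.~Chen \cite{WKC} in general. Huang and Sellke \cite{HS} later found a geometric proof of the lower bound.

Here we consider $n$ copies of the model that share the same disorder and have a prescribed matrix of overlaps. Panchenko and Talagrand \cite{PT} bounded this free energy from above by the method of Guerra \cite{Gue}, and Ko \cite{Ko} showed that their bound is the limit. His proof develops a spherical vector form of the Aizenman--Sims--Starr scheme \cite{ASS}, and identifies the limiting overlaps by ultrametricity \cite{PUltra} and synchronization \cite{PVS}. Recently H.-B.~Chen \cite{HBC} obtained a formula of a different form that also covers non-convex covariances. That proof passes through block approximations, Hamilton--Jacobi equations, a cavity representation and the theorems of \cite{Ho,CHI}. Our aim is to prove Ko's theorem directly. Apart from textbook facts, the only outside input is the Brascamp--Lieb inequality \cite{BL}, applied to linear functions.

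The argument is as follows. The remainder in Guerra's interpolation measures the distance from the overlap at level $k$ to the $k$th matrix of the chosen path. If the path minimizes the interpolating free energy at the current time, then that matrix is the mean of the overlap, so the remainder is bounded by a variance. After a weak Gaussian field is added at each level, this variance is small on average over the levels.

Several of these ideas come from earlier work. Conditionally on the sampled configuration the Gaussian variables have a log-concave law, and a transitive symmetry removes the conditioning. This key observation is due to Aronow and Lopatto \cite{AL}, who used it for a quantitative proof of the Parisi formula in the Sherrington--Kirkpatrick model. Ho \cite{Ho} and Boursier and Mourrat \cite{BM} extended it to product spin spaces, working with the $N$-dimensional Parisi equation and its diffusion. A version with finitely many levels, for multi-species models, appears in \cite[Appendix A.3]{IAYN}. Concentration of the overlap at each level of an auxiliary hierarchy was first used by Mourrat \cite{M21}, who deduced it from ultrametricity; see also \cite{EK}. Adjusting the path along an interpolation goes back to \cite{BaM}, and minimizing over it is the Hopf--Lax point of view of \cite{M22}.

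We therefore do not claim the concentration phenomenon as new. What we contribute is a short derivation of it for matrix overlaps on the sphere (Section~\ref{sec:conc}), from one identity tested against two functions, and the resulting proof of the formula (Section~\ref{sec:lower}). Sections~\ref{sec:upper} and~\ref{sec:sharp} are streamlined versions of arguments from \cite{Gue,Tal,PT,Ko}, and are proved in full.

\section{Model Description}

Fix $n\geq1$. A configuration is an $N\times n$ matrix $\sigma$, where $N\geq n$. Its columns $\sigma(j)\in\R^N$ are the copies and its rows $\sigma_i\in\R^n$ are the spins. For vectors and matrices, $(\cdot,\cdot)$ and $\|\cdot\|$ are the Euclidean inner product and norm, and $\|\cdot\|_\infty$ is the largest absolute entry. We write $|A|$ for the determinant, $\Sum(A)$ for the sum of the entries and $\odot$ for the entrywise product. Symmetric matrices are compared in the positive semidefinite order. The overlap of two configurations is
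\[
R_{1,2}=R(\sigma^1,\sigma^2)=\frac1N(\sigma^1)^\T\sigma^2 .
\]
Let $S_N^n$ be the set of configurations whose columns have norm $\sqrt N$, and let $\lambda_N^n$ be the product of the uniform probability measures on these $n$ spheres.

The inverse temperatures $\beta_p(j)\geq0$, for $p\geq2$ and $j\leq n$, vanish for odd $p$ and satisfy $\sum_p2^p\beta_p(j)^2<\infty$. With independent standard Gaussian couplings $J_{i_1,\dots,i_p}$, the Hamiltonian is
\[
H_N(\sigma)=\sum_{j\leq n}\sum_{p\geq2}\frac{\beta_p(j)}{N^{(p-1)/2}}\sum_{i_1,\dots,i_p\leq N}J_{i_1,\dots,i_p}\,\sigma_{i_1}(j)\cdots\sigma_{i_p}(j).
\]
Put $\xi_{j,j'}(x)=\sum_p\beta_p(j)\beta_p(j')x^p$ and $\theta_{j,j'}(x)=x\xi_{j,j'}'(x)-\xi_{j,j'}(x)$. Each $\xi_{j,j'}$ is smooth and convex on $[-1,1]$. We apply $\xi,\xi',\xi'',\theta$ to $n\times n$ matrices entry by entry and set $\Xi(A)=\Sum(\xi(A))$. Then $\E H_N(\sigma^1)H_N(\sigma^2)=N\Xi(R_{1,2})$.

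\subsection{The Limit of the Free Energy}

A \emph{constraint} is a positive semidefinite $n\times n$ matrix $Q$ with unit diagonal. Given $\eps>0$ and an external field $h\in\R^n$, define
\begin{gather*}
Q_N^\eps=\{\sigma\in S_N^n:\|R(\sigma,\sigma)-Q\|_\infty\leq\eps\},\\
F_N^\eps(Q)=\frac1N\E\log\int_{Q_N^\eps}\exp\Big(H_N(\sigma)+\sum_{i\leq N}(h,\sigma_i)\Big)\,d\lambda_N^n(\sigma).
\end{gather*}
A \emph{path} $\pi$ consists of an integer $r\geq1$ and two sequences
\begin{equation}\label{eq:path}
0=x_{-1}<x_0<\dots<x_r=1,\qquad 0=Q_0\leq Q_1\leq\dots\leq Q_r=Q.
\end{equation}
We write $w_k=x_k-x_{k-1}$ and $\Delta_k=\xi'(Q_k)-\xi'(Q_{k-1})$. The Schur product theorem gives $\Delta_k\geq0$. For a symmetric matrix $\Lambda$, let $\Lambda_r=\Lambda$ and $\Lambda_k=\Lambda_{k+1}-x_k\Delta_{k+1}$. Let $\cL(\pi)$ be the open set of those $\Lambda$ for which $\Lambda_0$ is positive definite. On this set, define
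\begin{equation}\label{eq:parisi}
\sP(\Lambda,\pi)=\frac12\Big[\tr(\Lambda Q)-n-\log|\Lambda|+(\Lambda_0^{-1}h,h)+\sum_{k=0}^{r-1}\frac1{x_k}\log\frac{|\Lambda_{k+1}|}{|\Lambda_k|}\Big]-\Theta(\pi),
\end{equation}
where, by summation by parts,
\begin{equation}\label{eq:Theta}
\Theta(\pi):=\frac12\sum_{k=0}^{r-1}x_k\Sum\big(\theta(Q_{k+1})-\theta(Q_k)\big)=\frac12\Sum\Big(\theta(Q)-\sum_{k=0}^rw_k\theta(Q_k)\Big).
\end{equation}
Let $\sP^*(Q)$ be the infimum of $\sP(\Lambda,\pi)$ over all paths $\pi$ and all $\Lambda\in\cL(\pi)$.

\begin{theo}[Ko \cite{Ko}]\label{theo:main}
For every $n\geq1$, every $h\in\R^n$ and every constraint $Q$,
\[
\lim_{\eps\to0}\lim_{N\to\infty}F_N^\eps(Q)=\sP^*(Q).
\]
\end{theo}

\noindent\textbf{Remark.} Both sides equal $-\infty$ when $Q$ is singular. The existence of the inner limit for each fixed $\eps$ is part of what we prove.

\medskip
\noindent\textbf{Remark.} We have made two conventions of \cite{Ko} explicit. The inverse temperatures are nonnegative, which is what makes $\xi_{j,j'}$ convex. The condition on $\Lambda$, written there as $|\Lambda_0|>0$, stands for positive definiteness of $\Lambda_0$, which is when the Gaussian integrals behind \eqref{eq:parisi} converge.

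\subsection{Outline of the Paper}

Section~\ref{sec:upper} sets up the interpolation, makes the constraint exact and proves the upper bound. Section~\ref{sec:sharp} identifies that bound with \eqref{eq:parisi}. Section~\ref{sec:conc} contains the variance estimate for the overlaps. Section~\ref{sec:lower} proves the lower bound and assembles the theorem.

Unless stated otherwise, $Q$ is positive definite. The letter $L$ denotes constants that depend only on $n$, $h$, an upper bound for the $\xi''_{j,j'}(1)$ and a positive lower bound for the least eigenvalue $\lambda_{\min}(Q)$. In particular, they do not depend on $N$, $\eps$ or the path.

\section{Upper Bound --- Guerra's Interpolation}\label{sec:upper}

\subsection{The Recursion}

Fix $(x_k)$ as in \eqref{eq:path}. Let $\mu$ be a nonzero finite measure on configurations, and let $g_0,\dots,g_r$ be independent random elements, called the \emph{levels}. Starting from a function $X=X(g_0,\dots,g_r,\sigma)$, define
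\begin{equation}\label{eq:rec}
X_{r+1}=X,\qquad X_k=\frac1{x_k}\log\E_k\exp(x_kX_{k+1})\quad(0\leq k\leq r).
\end{equation}
Here $\E_r$ integrates $\sigma$ against $\mu$, and $\E_k$ integrates $g_{k+1}$ when $k<r$. Thus $X_k$ is a function of $g_0,\dots,g_k$. The recursion is monotone in $X$ and commutes with adding constants.

Each factor $\exp x_k(X_{k+1}-X_k)$ is a probability density in the variable integrated by $\E_k$. Their product
\begin{equation}\label{eq:W}
W=\exp\Big(X-\sum_{k=0}^rw_kX_k\Big)
\end{equation}
is therefore the density of a probability law $\bP$ for $(g_0,\dots,g_r,\sigma)$, with respect to the product of the law of the levels and $\mu$. Bold symbols refer to this tilted law, and a subscript $k$ on them means conditioning on $g_0,\dots,g_k$. Let $G_k$ be the conditional law of $\sigma$ given $g_0,\dots,g_k$, and put
\[
\langle f\rangle_k=\bE\iint f(\sigma^1,\sigma^2)\,dG_k(\sigma^1)\,dG_k(\sigma^2).
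\]

\begin{lem}\label{lem:tilt}
Let $X_k^Y$ be the recursion started from $X+Y$, where $Y$ may take the value $-\infty$. Then for $0\leq k\leq r$,
\[
X_k^Y\geq X_k+\frac1{x_k}\log\bE_ke^{x_kY}.
\]
\end{lem}

\begin{proof}
For $k=r$ this is an equality. If it holds for $k+1$, then Jensen's inequality and $x_k\leq x_{k+1}$ give $x_kX_{k+1}^Y\geq x_kX_{k+1}+\log\bE_{k+1}e^{x_kY}$. Exponentiate and apply $\E_k$.
\end{proof}

Replace $Y$ by $uY$. In all our applications both sides are smooth near $u=0$, where they agree. Comparing Taylor expansions gives
\begin{equation}\label{eq:deriv}
\partial_uX_k^{uY}\big|_{u=0}=\bE_kY,\qquad\partial_u^2X_k^{uY}\big|_{u=0}\geq x_k\bVar_k(Y).
\end{equation}

Now let $\mu$ have compact support, let the levels be continuous centered Gaussian fields on this support, and take $X=\sum_kg_k(\sigma)$. The supremum norms of such fields have Gaussian tails, which justifies differentiating under expectations and integrating by parts. Let $C_k(\sigma^1,\sigma^2)$ be the covariance of $g_0+\dots+g_k$. The number
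\[
\Phi(\mu;C):=\E X_0
\]
depends on the fields only through $C=(C_0,\dots,C_r)$. When only $g_0$ is nonzero, it equals $\E\log\int e^{g_0}d\mu$. The next lemma is Guerra's computation \cite{Gue}.

\begin{lem}\label{lem:interp}
Let $C$ and $C'$ come from two such families of fields, and put $\dot C_k=C_k'-C_k$. For $0<u<1$,
\begin{equation}\label{eq:interp}
\frac{d}{du}\Phi(\mu;C+u\dot C)=\frac12\bE\,\dot C_r(\sigma,\sigma)-\frac12\sum_{k=0}^rw_k\langle\dot C_k\rangle_k,
\end{equation}
where the averages are those of the system with covariances $C+u\dot C$. In particular,
\begin{equation}\label{eq:compare}
|\Phi(\mu;C')-\Phi(\mu;C)|\leq\max_k\,\sup|C_k'-C_k|.
\end{equation}
\end{lem}

\begin{proof}
Use the fields $g_l^u=\sqrt{1-u}\,g_l+\sqrt u\,g_l'$, with the two families independent. By \eqref{eq:deriv}, the derivative is $\sum_l\E\int W\,\partial_ug_l^u(\sigma)\,d\mu(\sigma)$. The covariance of $\partial_ug_l^u(\sigma)$ and $g_l^u(\tau)$ is $\frac12c_l(\sigma,\tau)$, where $c_l=\dot C_l-\dot C_{l-1}$ and $\dot C_{-1}=0$. By \eqref{eq:W} and \eqref{eq:deriv}, the derivative of $\log W$ as the $l$th field moves in the direction of a function $v$ is $v(\sigma)-\sum_{k\geq l}w_k\int v\,dG_k$. Gaussian integration by parts turns the $l$th term into
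\[
\frac12\bE\,c_l(\sigma,\sigma)-\frac12\sum_{k\geq l}w_k\langle c_l\rangle_k .
\]
Summing over $l$ gives \eqref{eq:interp}. Since $\sum_kw_k=1$, the bound \eqref{eq:compare} follows.
\end{proof}

\subsection{The Exact Constraint}

For $\eps\geq0$, let
\[
\Sigma_N^\eps=\{\sigma\in\R^{N\times n}:\|R(\sigma,\sigma)-Q\|_\infty\leq\eps\}.
\]
The orthogonal group $O(N)$ acts on configurations by left multiplication, and this action is transitive on $\Sigma_N^0\subseteq S_N^n$. Let $\varrho_N$ be the unique invariant probability measure on $\Sigma_N^0$, as in \cite{HBC}. For any measure $\mu$, write $d\mu^h=\exp\big(\sum_i(h,\sigma_i)\big)d\mu$.

Two systems will be compared. The first has $g_0=H_N$ and no other level, so $C_k=N\Xi(R_{1,2})$. The second has $g_0=0$ and $g_k(\sigma)=\sum_i(\zeta_{k,i},\sigma_i)$ for $k\geq1$, with independent Gaussian vectors $\zeta_{k,i}$ of covariance $\Delta_k$, so $C_k=N(\xi'(Q_k),R_{1,2})$. Denote their values $\frac1N\Phi(\varrho_N^h;C)$ by $f_N$ and $\psi_N(\pi)$ respectively. Set $\eps_0=\lambda_{\min}(Q)/(2n)$.

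\begin{lem}\label{lem:exact}
Let $0<\eps\leq\eps_0$ and let $\mu$ be a nonzero finite $O(N)$-invariant measure on $\Sigma_N^\eps$. For the second system, and also for the first if $\mu$ is carried by $S_N^n$,
\[
\big|\Phi(\mu^h;C)-\log\mu(\Sigma_N^\eps)-\Phi(\varrho_N^h;C)\big|\leq LN\eps.
\]
\end{lem}

\begin{proof}
On $\Sigma_N^\eps$ we have $R(\sigma,\sigma)\geq\frac12\lambda_{\min}(Q)I$. Hence $\hat\sigma=\sigma R(\sigma,\sigma)^{-1/2}Q^{1/2}$ lies in $\Sigma_N^0$ and satisfies $\|\hat\sigma-\sigma\|\leq L\eps\sqrt N$. The map $\sigma\mapsto\hat\sigma$ commutes with $O(N)$, so it sends $\mu$ to $\mu(\Sigma_N^\eps)\varrho_N$. Evaluating the Gaussian fields and the external field at $\hat\sigma$ instead of $\sigma$ thus gives the value $\log\mu(\Sigma_N^\eps)+\Phi(\varrho_N^h;C)$. This substitution changes the covariances and the external field term by at most $LN\eps$. Apply \eqref{eq:compare}.
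\end{proof}

In particular, for $0<\eps\leq\eps_0$,
\begin{equation}\label{eq:Fexact}
\Big|F_N^\eps(Q)-\frac1N\log\lambda_N^n(Q_N^\eps)-f_N\Big|\leq L\eps.
\end{equation}

\subsection{Guerra's Bound}

\begin{lem}\label{lem:upper}
For every path $\pi$, we have $f_N\leq\psi_N(\pi)-\Theta(\pi)$.
\end{lem}

\begin{proof}
For $0\leq t\leq1$, define
\begin{equation}\label{eq:phi}
\varphi(t,\pi)=\frac1N\Phi(\varrho_N^h;C)-(1-t)\Theta(\pi),\qquad C_k=Nt\,\Xi(R_{1,2})+N(1-t)(\xi'(Q_k),R_{1,2}).
\end{equation}
Then $\varphi(1,\pi)=f_N$ and $\varphi(0,\pi)=\psi_N(\pi)-\Theta(\pi)$. The self-overlap is exactly $Q$, so the first term of \eqref{eq:interp} contributes $-\frac12\Sum(\theta(Q))$ to $\partial_t\varphi$. This cancels the first term of \eqref{eq:Theta}, and we are left with
\begin{equation}\label{eq:remainder}
\partial_t\varphi(t,\pi)=-\frac12\sum_{k=0}^rw_k\langle D(R_{1,2},Q_k)\rangle_k,
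\end{equation}
where $D(A,B)=\Xi(A)-\Xi(B)-(\xi'(B),A-B)$. For matrices with entries in $[-1,1]$, convexity and Taylor's formula give
\begin{equation}\label{eq:D}
0\leq D(A,B)\leq L\|A-B\|^2.
\end{equation}
So $\varphi$ is nonincreasing in $t$.
\end{proof}

\section{Sharpness of the Upper Bound}\label{sec:sharp}

We next evaluate $\psi_N(\pi)$, uniformly in the path. Let $\nu_N$ be the standard Gaussian measure on $\R^{N\times n}$ and put $s_N(\eps)=\frac1N\log\nu_N(\Sigma_N^\eps)$.

\begin{lem}\label{lem:onebody}
Let $0<\eps\leq\eps_0$ and $N\geq6n^2/\eps^2$. For every path $\pi$,
\[
\Big|s_N(\eps)+\psi_N(\pi)-\Theta(\pi)-\inf_{\Lambda\in\cL(\pi)}\sP(\Lambda,\pi)\Big|\leq L\eps+\frac1{Nx_0}.
\]
\end{lem}

\begin{proof}
\textit{Step 1: One spin.} Let $\Lambda\in\cL(\pi)$, and let $\zeta_1,\dots,\zeta_r$ be independent centered Gaussian vectors with covariances $\Delta_1,\dots,\Delta_r$. Run \eqref{eq:rec} for a single spin $\omega\in\R^n$, with $\mu=\nu_1$ and
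\begin{equation}\label{eq:onespin}
X=(\omega,y_r)-\frac12((\Lambda-I)\omega,\omega),\qquad y_k=h+\zeta_1+\dots+\zeta_k.
\end{equation}
Then $X_r=-\frac12\log|\Lambda|+\frac12(\Lambda^{-1}y_r,y_r)$. For positive definite $A$ and $x>0$,
\[
|A|^{-1/2}\exp\frac x2(A^{-1}y,y)=(2\pi x)^{-n/2}\int_{\R^n}\exp\Big((v,y)-\frac1{2x}(Av,v)\Big)dv .
\]
Replacing $y$ by $y+\zeta_k$ and averaging over $\zeta_k$ has the effect of replacing $A$ by $A-x\Delta_k$ on the right. By induction,
\[
X_k=-\frac12\log|\Lambda|+\frac12(\Lambda_k^{-1}y_k,y_k)+\frac12\sum_{l=k}^{r-1}\frac1{x_l}\log\frac{|\Lambda_{l+1}|}{|\Lambda_l|}.
\]
Since $\tr Q=n$, this gives
\begin{equation}\label{eq:X0}
\sP(\Lambda,\pi)+\Theta(\pi)=X_0+\frac12\tr((\Lambda-I)Q).
\end{equation}

\textit{Step 2: The optimal multiplier.} We have $x_k\leq1$, $\Lambda_k\leq\Lambda_{k+1}$ and $|\Theta(\pi)|\leq L$. Therefore
\begin{equation}\label{eq:Plow}
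2\sP(\Lambda,\pi)\geq\tr(\Lambda Q)-\log|\Lambda_0|-L .
\end{equation}
As $\Lambda\geq\Lambda_0$, the right side tends to $+\infty$ when $\Lambda_0$ becomes singular or unbounded. So $\sP(\cdot,\pi)$ has a minimizer $\Lambda_*\in\cL(\pi)$. In the other direction, if $\Lambda\geq I+\xi'(Q)$, then every $\Lambda_k\geq I$ and $\log(|\Lambda_{k+1}|/|\Lambda_k|)\leq x_k\tr\Delta_{k+1}$. Hence
\begin{equation}\label{eq:Pup}
2\sP(\Lambda,\pi)\leq\tr(\Lambda Q)-\log|\Lambda|+L\qquad\text{for }\Lambda\geq I+\xi'(Q).
\end{equation}
Taking $\Lambda=I+\xi'(Q)$ here and $\Lambda=\Lambda_*$ in \eqref{eq:Plow} gives $\tr(\Lambda_*Q)-\log|\Lambda_*|\leq L$. It follows that $\|\Lambda_*\|\leq L$.

From now on $\Lambda=\Lambda_*$. The derivative of \eqref{eq:X0} in any symmetric direction $B$ vanishes. By \eqref{eq:deriv} this reads $\bE(B\omega,\omega)=\tr(BQ)$, so $\bE\,\omega\omega^\T=Q$. Moreover $\log W$ is quadratic, so $\omega$ is Gaussian under $\bP$. Thus $\bE\,\omega(j)^4\leq3$ for every $j$.

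\textit{Step 3: $N$ spins.} Run the recursion with $\mu=\nu_N$, starting from the sum of $N$ independent copies of \eqref{eq:onespin}, one for each row $\sigma_i$. Its value is $NX_0$, and under its tilted law the rows are independent copies of $\omega$. By Chebyshev's inequality,
\[
\bP(\sigma\notin\Sigma_N^\eps)\leq\frac{3n^2}{N\eps^2}\leq\frac12.
\]
Apply Lemma~\ref{lem:tilt} with $k=0$, taking $Y=0$ on $\Sigma_N^\eps$ and $Y=-\infty$ elsewhere. It shows that restricting $\nu_N$ to $\Sigma_N^\eps$ gives a value in $[NX_0-x_0^{-1}\log2,\,NX_0]$.

On $\Sigma_N^\eps$, the sum of the quadratic terms is within $LN\eps$ of $-\frac N2\tr((\Lambda_*-I)Q)$. The remaining terms form the second system of Lemma~\ref{lem:exact}. So the restricted value is also within $LN\eps$ of
\[
N\Big(s_N(\eps)+\psi_N(\pi)-\frac12\tr((\Lambda_*-I)Q)\Big).
\]
Comparing the two estimates and using \eqref{eq:X0} proves the lemma.
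\end{proof}

We also need to compare Gaussian and spherical volumes. For any constraint $Q$, any $0<\eps\leq1$ and all large $N$,
\begin{equation}\label{eq:mass}
s_N(\eps/3)\leq\frac1N\log\lambda_N^n(Q_N^\eps)\leq s_N(2\eps)+\frac{\log2}N .
\end{equation}
Indeed, under $\nu_N$ we can write $\sigma(j)=\rho_j\tau(j)$, where $\tau$ has law $\lambda_N^n$ and is independent of the radii $\rho_j=\|\sigma(j)\|/\sqrt N$. If $\sigma\in\Sigma_N^{\eps/3}$, then $\tau\in Q_N^\eps$. If $\tau\in Q_N^\eps$ and $\max_j|\rho_j^2-1|\leq\eps$, then $\sigma\in\Sigma_N^{2\eps}$. The condition on the radii has probability tending to one.

\section{Perturbation and Concentration of the Overlaps}\label{sec:conc}

In this section only finitely many $\beta_p$ are nonzero. Let $r\geq2$ and take equally spaced parameters
\begin{equation}\label{eq:uniform}
w_k=w=\frac1{r+1},\qquad x_k=(k+1)w.
\end{equation}
Let $t\in[0,1]$, and let $A_1,\dots,A_r$ be symmetric $n\times n$ matrices with $A_l\geq r^{-2}I$. We consider the system with reference measure $\varrho_N$ and levels
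\begin{equation}\label{eq:pert}
g_0(\sigma)=\sqrt t\,H_N(\sigma)+\sum_{i\leq N}b_i(h,\sigma_i),\qquad g_l(\sigma)=(Z_l,\sigma),\quad Z_l=z_lA_l^{1/2}\quad(1\leq l\leq r).
\end{equation}
Here $b\in\R^N$ and $z_l\in\R^{N\times n}$ have independent standard Gaussian entries. The external field has been made Gaussian so that the whole system is rotation invariant.

Let $\gamma$ be the finite standard Gaussian vector formed by the couplings $J$, the vector $b$ and the matrices $z_l$. Then $X$ is linear in $\gamma$. By induction in \eqref{eq:rec}, each $X_k$ is a smooth function of $\gamma$ whose derivatives of positive order are bounded. Define
\[
m_k=\bE_k\sigma,\qquad\bar Q_k=\langle R_{1,2}\rangle_k=\frac1N\bE\,m_k^\T m_k .
\]
For $v\in\R^n$, the sequence $m_0v,\dots,m_rv,\sigma v$ is a martingale under $\bP$, and $\|\sigma v\|^2=N(Qv,v)$. Hence
\begin{equation}\label{eq:monotone}
0\leq\bar Q_0\leq\dots\leq\bar Q_r\leq Q.
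\end{equation}

\begin{lem}\label{lem:conc}
For every choice of $t$ and $A_1,\dots,A_r$ as above,
\[
\sum_{k=1}^{r-1}w\,\big\langle\|R_{1,2}-\bar Q_k\|^2\big\rangle_k\leq n^2\Big(\frac{1+\log r}r+\frac{12r^2}{\sqrt N}\Big).
\]
\end{lem}

We treat one entry at a time, so fix $j,j'\leq n$. The starting point is the concentration of
\[
e_l=\frac1N\big(\sigma(j),(Z_lA_l^{-1})(j')\big),\qquad1\leq l\leq r,
\]
where $(Z_lA_l^{-1})(j')$ is the $j'$th column. This step is the argument of Aronow and Lopatto \cite{AL}, with rotations as the symmetry. It uses the following case of the Brascamp--Lieb inequality \cite[Theorem 4.1]{BL}. \emph{If a random vector $\gamma\in\R^d$ has density proportional to $e^{-V}$, with $V\in C^2$ and $\nabla^2V\geq I$, then $(v,\gamma)$ has variance at most $\|v\|^2$ for every $v\in\R^d$.}

\begin{lem}\label{lem:energy}
We have $\bVar(e_l)\leq r^2/N$.
\end{lem}

\begin{proof}
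By \eqref{eq:W}, the conditional density of $\gamma$ given $\sigma$ is proportional to
\[
\exp\Big(-\frac12\|\gamma\|^2+X-w\sum_{k=0}^rX_k\Big).
\]
The function $X$ is linear in $\gamma$, and each $X_k$ is convex in $\gamma$ by \eqref{eq:deriv}. For fixed $\sigma$, the variable $e_l$ is linear in $z_l$, and its gradient has squared norm $(A_l^{-1})_{j'j'}/N\leq r^2/N$. The Brascamp--Lieb inequality gives $\bVar(e_l\mid\sigma)\leq r^2/N$.

Let $O\in O(N)$ act on $\sigma$, $b$ and each $z_l$ by left multiplication, and on the couplings of degree $p$ by $O^{\otimes p}$. This preserves $\varrho_N$, the Gaussian law of each level, and the functions $X$ and $e_l$. It therefore preserves each $X_k$, and also $\bP$. So $\bE(e_l\mid\sigma)$ is an invariant function on $\Sigma_N^0$. By transitivity it is constant, and the conditional bound is the claimed one.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:conc}]
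Define
\[
a_k=\frac1N\big(\sigma(j),m_k(j')\big)\in[-1,1],\qquad T_k=\bE\int\Big(\frac1N\big(\sigma(j),\tau(j')\big)-a_k\Big)^2dG_k(\tau).
\]
Conditioning on $g_0,\dots,g_k$ and on the first replica shows that
\begin{equation}\label{eq:split}
\big\langle(R_{1,2}^{j,j'}-\bar Q_k^{j,j'})^2\big\rangle_k=\bVar(a_k)+T_k.
\end{equation}

\textit{Step 1: Integration by parts.} With $\sigma$ held fixed, let
\[
\partial_l=\sum_{i\leq N}\sigma_i(j)\frac{\partial}{\partial(Z_l)_{ij'}} .
\]
The rows of $Z_l$ are independent with covariance $A_l$, so $\E[e_lF]=\frac1N\E\,\partial_lF$ under the untilted law. We have $\partial_lX=NQ^{j,j'}$. By \eqref{eq:deriv}, $\partial_lX_k=Na_k$ for $k\geq l$, while $\partial_lX_k=0$ for $k<l$. Let $f$ be bounded, with bounded derivatives in $\gamma$. Taking $F=fW$ and integrating over $\sigma$ gives
\[
\bE[fe_l]=\bE\Big[f\Big(Q^{j,j'}-w\sum_{k\geq l}a_k\Big)\Big]+\frac1N\bE\,\partial_lf .
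\]
Now fix $1\leq k\leq r-1$, and suppose that $f$ depends only on $\sigma,g_0,\dots,g_k$. Then $\partial_{k+1}f=0$. Subtracting the case $l=k$ from the case $l=k+1$, with $f-\bE f$ in place of $f$, we obtain
\[
\bCov(f,e_{k+1}-e_k)=w\,\bCov(f,a_k)-\frac1N\bE\,\partial_kf .
\]
If $|f|\leq1$, Lemma~\ref{lem:energy} and the Cauchy--Schwarz inequality yield
\begin{equation}\label{eq:key}
\Big|w\,\bCov(f,a_k)-\frac1N\bE\,\partial_kf\Big|\leq\eta:=\frac{2r}{\sqrt N}.
\end{equation}

\textit{Step 2: The choice $f=a_{k-1}$.} Here $\partial_kf=0$, so $|\bCov(a_{k-1},a_k)|\leq\eta/w$. Consequently,
\[
\bVar(a_k)\leq\bVar(a_k-a_{k-1})+2\,\bCov(a_{k-1},a_k)\leq\frac1N\bE\|m_k(j')-m_{k-1}(j')\|^2+\frac{2\eta}w .
\]
Martingale increments are orthogonal and $\|\sigma(j')\|^2=N$, so the first terms on the right sum to at most $1$. Thus
\begin{equation}\label{eq:vara}
\sum_{k=1}^{r-1}w\,\bVar(a_k)\leq w+\frac{2\eta}w .
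\end{equation}

\textit{Step 3: The choice $f=a_k$.} Here $\frac1N\partial_kf=N^{-2}\partial_k^2X_k$. The second part of \eqref{eq:deriv}, applied to the function $\tau\mapsto(\sigma(j),\tau(j'))$, gives $\frac1N\bE\,\partial_kf\geq x_kT_k$. By \eqref{eq:key}, we get $x_kT_k\leq w+\eta$. Since $x_k=(k+1)w$,
\begin{equation}\label{eq:varT}
\sum_{k=1}^{r-1}w\,T_k\leq\sum_{k=1}^{r-1}w\Big(\frac1{k+1}+\frac\eta w\Big)\leq w\log r+\frac\eta w .
\end{equation}
Finally, $w\leq1/r$ and $\eta/w\leq4r^2/\sqrt N$. Insert \eqref{eq:vara} and \eqref{eq:varT} into \eqref{eq:split} and sum over $j,j'$.
\end{proof}

\section{Lower Bound --- Interpolation Along Minimizers}\label{sec:lower}

Let $\Pi_r$ be the set of paths whose parameters $(x_k)$ are given by \eqref{eq:uniform}. Viewed as a set of sequences $(Q_1,\dots,Q_{r-1})$, it is compact and convex.

\begin{lem}\label{lem:lower}
For all $r\geq2$ and $N\geq n$,
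\[
f_N\geq\min_{\pi\in\Pi_r}\big(\psi_N(\pi)-\Theta(\pi)\big)-L\Big(\frac{\log r}r+\frac{r^2}{\sqrt N}\Big).
\]
\end{lem}

\begin{proof}
We may assume that only finitely many $\beta_p$ are nonzero and that every $\beta_2(j)>0$. Indeed, discard the terms with $p>M$ and add $1/M$ to each $\beta_2(j)$. As $M\to\infty$, the quantities $f_N$, $\psi_N(\pi)$ and $\Theta(\pi)$ converge uniformly in $\pi$ by \eqref{eq:compare}, while $L$ stays bounded. Under this assumption, $\xi''_{j,j'}>0$ on $[-1,1]$.

\textit{Step 1: The perturbed interpolation.} Take $A_k=(1-t)\Delta_k+r^{-2}I$ in \eqref{eq:pert}. The resulting covariances are
\[
\tilde C_k=Nt\,\Xi(R_{1,2})+N\big(hh^\T+(1-t)\xi'(Q_k)+kr^{-2}I,\;R_{1,2}\big).
\]
Define $\tilde\varphi(t,\pi)=\frac1N\Phi(\varrho_N;\tilde C)-(1-t)\Theta(\pi)$. We claim that it is close to the function $\varphi$ in \eqref{eq:phi}:
\begin{equation}\label{eq:close}
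|\tilde\varphi(t,\pi)-\varphi(t,\pi)|\leq L\big(r^{-1}+N^{-1/2}\big).
\end{equation}
By \eqref{eq:compare}, removing the terms $kr^{-2}I$ costs at most $n/r$. Next, freeze $b$. By rotation invariance, the value of $\Phi$ depends only on $\|b\|$, and it is $L\sqrt N$-Lipschitz in $b$. The choice $b=(1,\dots,1)$ gives the measure $\varrho_N^h$, and $\E\big|\|b\|-\sqrt N\big|\leq\sqrt2$. This proves \eqref{eq:close}.

The added terms do not depend on $t$. So \eqref{eq:remainder} holds for $\tilde\varphi$, with the averages of the system \eqref{eq:pert}.

\textit{Step 2: A minimizing path equals the mean overlap.} Fix $0<t<1$, and let $\pi$ minimize the continuous function $\tilde\varphi(t,\cdot)$ on $\Pi_r$. Let $\bar Q_k$ be the mean overlaps of the corresponding system. By \eqref{eq:monotone}, the sequence $(\bar Q_1,\dots,\bar Q_{r-1})$ belongs to $\Pi_r$. We may therefore move $\pi$ in the direction $V_k=\bar Q_k-Q_k$, for $1\leq k\leq r-1$, keeping $Q_0$ and $Q_r$ fixed.

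The value $\Phi$ is a smooth function of the positive definite matrices $A_k$, and \eqref{eq:interp} gives its directional derivatives. Together with \eqref{eq:Theta} and $\theta'(x)=x\xi''(x)$, this shows that the derivative of $\tilde\varphi$ in the chosen direction is
\[
-\frac{1-t}2\sum_{k=1}^{r-1}w\,\big(\xi''(Q_k)\odot V_k,\;\bar Q_k-Q_k\big)=-\frac{1-t}2\sum_{k=1}^{r-1}w\Sum\big(\xi''(Q_k)\odot V_k\odot V_k\big).
\]
At a minimizer this cannot be negative. All entries of $\xi''(Q_k)$ are positive, so $Q_k=\bar Q_k$ for $1\leq k\leq r-1$.

Now use \eqref{eq:remainder} and \eqref{eq:D}. The levels $0$ and $r$ contribute at most $Lw$ to the remainder, and the other levels are covered by Lemma~\ref{lem:conc}. Hence, at every minimizer,
\begin{equation}\label{eq:small}
\partial_t\tilde\varphi(t,\pi)\geq-L\Big(\frac{\log r}r+\frac{r^2}{\sqrt N}\Big).
\end{equation}

\textit{Step 3: Integration in $t$.} The function $U(t)=\min_{\pi\in\Pi_r}\tilde\varphi(t,\pi)$ is Lipschitz on $[0,1]$, because $|\partial_t\tilde\varphi|\leq L$. Suppose that $U$ is differentiable at $t\in(0,1)$, and let $\pi$ be a minimizer at that time. The nonnegative function $\tilde\varphi(\cdot,\pi)-U$ vanishes at $t$, so $U'(t)=\partial_t\tilde\varphi(t,\pi)$. Thus $U(1)-U(0)$ is at least the right side of \eqref{eq:small}. By \eqref{eq:close}, $U(1)$ and $U(0)$ are within $L(r^{-1}+N^{-1/2})$ of $f_N$ and $\min_{\Pi_r}(\psi_N-\Theta)$ respectively.
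\end{proof}

\subsection{Proof of Theorem~\ref{theo:main}}

\textit{Positive definite constraints.} Let $0<\eps\leq\eps_0/2$. Combining \eqref{eq:Fexact} and \eqref{eq:mass} with Lemmas~\ref{lem:upper} and~\ref{lem:onebody}, we get for every path $\pi$
\[
\limsup_{N\to\infty}F_N^\eps(Q)\leq\limsup_{N\to\infty}\big(s_N(2\eps)+\psi_N(\pi)-\Theta(\pi)\big)+L\eps\leq\inf_\Lambda\sP(\Lambda,\pi)+L\eps.
\]
Using Lemma~\ref{lem:lower} in place of Lemma~\ref{lem:upper}, we get for every $r\geq2$
\begin{align*}
\liminf_{N\to\infty}F_N^\eps(Q)&\geq\liminf_{N\to\infty}\min_{\pi\in\Pi_r}\big(s_N(\eps/3)+\psi_N(\pi)-\Theta(\pi)\big)-L\eps-\frac{L\log r}r\\
&\geq\sP^*(Q)-L\eps-\frac{L\log r}r.
\end{align*}
The last step holds because the error in Lemma~\ref{lem:onebody} is uniform over $\Pi_r$. Optimizing over $\pi$ and letting $r\to\infty$ gives
\begin{equation}\label{eq:final}
\sP^*(Q)-L\eps\leq\liminf_{N\to\infty}F_N^\eps(Q)\leq\limsup_{N\to\infty}F_N^\eps(Q)\leq\sP^*(Q)+L\eps.
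\end{equation}

\textit{Singular constraints.} Let $Qv=0$ with $\|v\|=1$. The bound \eqref{eq:Pup} did not use invertibility of $Q$. Applying it to $\Lambda=I+\xi'(Q)+u\,vv^\T$ and letting $u\to\infty$ shows that $\sP^*(Q)=-\infty$. On $\Sigma_N^\eps$ we have $\|\sigma v\|^2\leq nN\eps$, and $\sigma v$ is a standard Gaussian vector under $\nu_N$. Bounding its density by $(2\pi)^{-N/2}$ gives $s_N(\eps)\leq\frac12\log(en\eps)$. By Jensen's inequality, $F_N^\eps(Q)$ exceeds $\frac1N\log\lambda_N^n(Q_N^\eps)$ by at most a constant depending on $n$, $\beta$ and $h$. So \eqref{eq:mass} shows that $\limsup_NF_N^\eps(Q)\to-\infty$ as $\eps\to0$.

For every constraint, we have now shown that both $\liminf_NF_N^\eps(Q)$ and $\limsup_NF_N^\eps(Q)$ tend to $\sP^*(Q)$ as $\eps\to0$.

\textit{The inner limit.} Fix any constraint $Q$ and any $\eps>0$. Let $K$ be the compact convex set of constraints $Q'$ with $\|Q'-Q\|_\infty\leq\eps$. We finish by showing that $F_N^\eps(Q)\to\sup_K\sP^*$.

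First, $\sP^*$ is continuous at positive definite constraints. Indeed, if $\|Q'-Q''\|_\infty=\delta$, then $F_N^\delta(Q')\leq F_N^{2\delta}(Q'')$, and the constant in \eqref{eq:final} is locally uniform. If $\|Q'-Q\|_\infty<\eps$, then $F_N^\eps(Q)\geq F_N^\delta(Q')$ for small $\delta$, and so $\liminf_NF_N^\eps(Q)\geq\sP^*(Q')$. This extends to every positive definite $Q'\in K$ by continuity along the segment towards $Q$. It is trivial for singular $Q'$.

Conversely, let $a>\sup_K\sP^*$. Each $Q'\in K$ has a radius $\delta>0$ with $\limsup_NF_N^\delta(Q')<a$, and finitely many of these balls cover $K$. The partition function on $Q_N^\eps$ is at most the sum of the corresponding partition functions $\mathcal Z_1,\dots,\mathcal Z_m$. By the Gaussian Poincar\'e inequality, each $\log\mathcal Z_i$ has variance $O(N)$. Hence
\[
NF_N^\eps(Q)\leq\log m+\E\max_i\log\mathcal Z_i\leq\max_i\E\log\mathcal Z_i+O(\sqrt N),
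\]
and $\limsup_NF_N^\eps(Q)\leq a$. This completes the proof. \qed

\end{document}
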